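\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Minimal Martin boundary of a relativistic diffusion in Minkowski space-time.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the non-negative harmonic functions of Dudley's relativistic diffusion. The minimal ones are indexed by the points of future null infinity and by the affinely parametrized light rays.
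\end{abstract}

\vspace{0.5cm}
Relativistic diffusion. Poincar\'e group. Martin boundary. Light rays.

\tableofcontents

\section{Introduction}

Dudley \cite{Dud66} showed in 1966 that special relativity admits only one diffusion, up to a choice of unit. Its velocity $u_s$ is a Brownian motion in the hyperbolic space $\Hyp^d\subset\R^{1,d}$, and its position $\xi_s$ is the integral of $u_s$. The generator is
\[
\Op = u\cdot\partial_\xi+\tfrac12\Delta_{\Hyp^d}\qquad\text{on}\qquad \T:=\R^{1,d}\times\Hyp^d .
\]
Franchi and Le Jan \cite{FLJ07} carried this process over to every Lorentz manifold, and suggested that its bounded harmonic functions are described by classes of light rays. In $\R^{1,d}$ these functions were found by Bailleul \cite{Bail08}, and again by Bailleul and Raugi \cite{BR10}. The Poisson boundary is future null infinity $\mathscr I^+$, that is, the set of light-like hyperplanes. A typical path is asymptotic to such a hyperplane but keeps fluctuating along it, so a bounded function cannot distinguish the rays which rule the hyperplane. Angst and Tardif \cite{AT20} computed the Poisson boundary of the other model space-times and of a large class of Robertson--Walker space-times. Individual rays do appear in the work of Tardif \cite{Tar13} on the stochastic flow which lifts $\Op$ to the Poincar\'e group. Its stable manifolds are the cosets of a group made of the null rotations about one light ray and the translations along it.

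Here we remove the boundedness assumption and ask for all non-negative solutions of $\Op h=0$. We call them \emph{harmonic functions}. A harmonic function $h\neq0$ is \emph{minimal} if every harmonic function below it is a multiple of it, and the minimal functions, up to scalars, form the minimal Martin boundary. We know of no earlier description of this boundary. The usual methods do not apply: $\Op$ is not elliptic, its Harnack inequality only goes from past to future, and the Poincar\'e group is neither semi-simple nor solvable. Sharp estimates of the Green function are not available either (see \cite{APR} for lower bounds when $d=1$).

Let $d\geq2$ and let $q$ be the Minkowski form. For $\theta\in\Sph^{d-1}$, $\lambda\in\R$ and $n=e_0+\theta$, the Poisson kernel of Bailleul's boundary is
\begin{equation}\label{P}
P_{\theta,\lambda}(\xi,u):=\frac{1}{(\lambda-q(\xi,n))^{d}}\exp\left(-\frac{2\,q(u,n)}{\lambda-q(\xi,n)}\right)\mathbf 1_{q(\xi,n)<\lambda}.
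\end{equation}
Let $\mathcal N$ be the set of pairs $(L,p)$, where $L$ is a light ray (a light-like affine line) and $p\neq0$ is a future-directed vector tangent to $L$. This is the phase space of a massless particle, of dimension $2d$. We prove that the minimal Martin boundary is $\mathscr I^+\sqcup\mathcal N$.

\begin{thm}[Minimal harmonic functions]\label{main}
For each $(L,p)\in\mathcal N$ there is a minimal harmonic function $R_{L,p}$, unique up to a constant factor, which is invariant under the isometries fixing $L$ pointwise and satisfies
\[
R_{L,p}(\xi+tp,u)=e^{-t}R_{L,p}(\xi,u),\qquad t\in\R .
\]
The functions $P_{\theta,\lambda}$ and $R_{L,p}$ are minimal and pairwise non-proportional, and every minimal harmonic function is proportional to one of them. With the normalization of Theorem \ref{rays}, every harmonic function is
\[
h=\int_{\Sph^{d-1}\times\R}P_{\theta,\lambda}\,d\mu_0+\int_{\mathcal N}R_{L,p}\,d\mu_1
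\]
for a unique pair $(\mu_0,\mu_1)$ of positive measures.
\end{thm}

The second result constructs the functions $R_{L,p}$ and shows that each of them conditions the diffusion to follow its ray. For $\kappa>0$ let $\varphi_\kappa$ be the radial solution of $\frac12\Delta\varphi=\kappa u^0\varphi$ on $\Hyp^d$ with $\varphi_\kappa(e_0)=1$. Then $H_\kappa(\xi,u):=e^{-\kappa\xi^0}\varphi_\kappa(u)$ is harmonic.

\begin{thm}[Light rays]\label{rays}
\begin{itemize}
\item The Doob transform of Dudley diffusion by $R_{L,p}$ has a finite lifetime $\zeta$, and almost surely, as $s\uparrow\zeta$,
\[
\mathrm{dist}(\xi_s,L)\longrightarrow0,\qquad (\zeta-s)^2u_s\longrightarrow 2p .
\]
\item The Doob transform by $H_\kappa$, started at $z\in\T$, is asymptotic to a random ray $a_\infty+\R(e_0+\theta_\infty)$ with $a_\infty\in\R^d$. The functions $R_{L,p}$ can be normalized so that the density of $(\theta_\infty,a_\infty)$ at $(\theta,a)$ is
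\[
R_{L,p}(z)/H_\kappa(z),\qquad\text{where }L=a+\R(e_0+\theta),\quad p=(e_0+\theta)/\kappa .
\]
\end{itemize}
\end{thm}

Section \ref{prelim} introduces light-cone coordinates, in which the diffusion is Gaussian conditionally on a Bessel process, and gives a criterion for an isometry to preserve a minimal function up to a scalar. In Section \ref{asympt} we show that every minimal function is an exponential $e^{-ct}$ along some light-like direction, and we study separately the cases $c=0$ and $c>0$. Theorems \ref{main} and \ref{rays} are proved in Section \ref{final}, which ends with the relation between $\mathcal N$ and the stable manifolds of \cite{Tar13}.

The idea that a Harnack inequality turns minimal functions into eigenfunctions goes back to Choquet and Deny \cite{CD60} and Margulis \cite{Mar66}. Kogoj, Pinchover and Polidoro \cite{KPP16} use it along the drift of some hypoelliptic operators. The drift of $\Op$ does not commute with $\Op$, and we apply the inequality at the pole of the Green function instead. Periods of bounded harmonic functions are the main tool of \cite{BR10}. Limits of the stabilizer of the pole are used for symmetric spaces by Guivarc'h, Ji and Taylor \cite{GJT98}. The Bessel time change is the one behind Dufresne's identity \cite{Duf90}.

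\section{Dudley diffusion and its harmonic functions}\label{prelim}

This section fixes the notation, recalls the standard facts on Doob transforms, and proves four lemmas which are used throughout.

\subsection{Minkowski space-time and light-cone coordinates}

We write $q(\xi)=(\xi^0)^2-(\xi^1)^2-\dots-(\xi^d)^2$, and use the same letter for the bilinear form. The space $\R^d$ is identified with $\{\xi^0=0\}$, and $d\theta$ is the uniform probability on $\Sph^{d-1}$. The hyperboloid $\Hyp^d=\{q(u)=1,\ u^0>0\}$ is compactified by the future light-like directions.

Let $\Gt$ be the group of affine isometries which preserve time orientation, reflections included, and let $K=O(d)$. The group $\Gt$ acts transitively and properly on $\T$, and it preserves $\Op$ and the product measure $dz$. The adjoint of $\Op$ is $\Op^*=-u\cdot\partial_\xi+\frac12\Delta$. Both operators satisfy H\"ormander's condition. For $z=(\xi,u)$ and $a\in\R^{1,d}$ we set $z+a=(\xi+a,u)$. The diffusion $z_s=(\xi_s,u_s)$ started at $z$ has law $\Prob_z$. Any other diffusion coefficient is reduced to ours by a dilation of $\xi$.

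Set $\ell:=(e_0+e_1)/2$ and
\[
\tau=\xi^0-\xi^1,\qquad X=(\xi^2,\dots,\xi^d),\qquad Z=\xi^0+\xi^1 .
\]
Then $q=\tau Z-|X|^2$, the vector $\ell$ is $\partial_Z$, and $\ell^\perp=\{\tau=0\}$. Vectors with $\tau=Z=0$ are called \emph{transverse}. A velocity has coordinates
\[
(\tau,X,Z)=\frac1y\,\big(1,\ w,\ y^2+|w|^2\big),\qquad y>0,\quad w\in\R^{d-1}.
\]
This is the half-space model of $\Hyp^d$, and $u$ tends to the direction $\ell$ if and only if $y+|w|\to\infty$. We have
\[
y\Op=\partial_\tau+w\cdot\partial_X+(y^2+|w|^2)\partial_Z+\frac{y^3}2\big(\Delta_w+\partial_y^2\big)-\frac{d-2}2\,y^2\partial_y .
\]
So we may use $\tau$ as the time parameter, and the subscripts $\tau,S,T$ will always refer to it. By It\^o's formula, $\rho:=2/\sqrt y$ is then a Bessel process of dimension $2d$, and
\begin{equation}\label{sde}
dw=y^{3/2}dW,\qquad dX=w\,d\tau,\qquad dZ=(y^2+|w|^2)\,d\tau,
\end{equation}
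where $W$ is a Brownian motion independent of $y$. Under $\Prob_z$ the time $\tau$ runs to $+\infty$, and $\rho_\tau\geq\tau^{2/5}$ for large $\tau$. Hence $y$ is bounded, $\int^\infty y^3d\tau<\infty$, and $w$ converges.

Let $\B$ be the two-dimensional space of affine functions of $\tau$. For $b\in\B$ and $\eta\in\R^{d-1}$ define $\gamma_{b,\eta}\in\Gt$ by
\[
\gamma_{b,\eta}(\tau,X,Z)=\big(\tau,\ X+b\eta,\ Z+2b'\eta\cdot X+bb'|\eta|^2\big).
\]
It acts on velocities by $(w,y)\mapsto(w+b'\eta,y)$. For fixed $b$ these maps form a group $N_b$, generated by the Killing fields $b\,\eta\cdot\partial_X+2b'(\eta\cdot X)\partial_Z$. The group $N_1$ consists of the transverse translations. The group $N_{\lambda-\tau}$ consists of the null rotations about the ray $\{\tau=\lambda,\ X=0\}$. Together with the group $O(d-1)$ acting on $X$, it generates all the isometries which fix this ray pointwise. Finally we set
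\begin{equation}\label{Yb}
Y^b:=bw-b'X,\qquad\text{so that}\qquad dY^b=b\,y^{3/2}dW,\qquad Y^b\circ\gamma_{a,\eta}=Y^b+(ba'-b'a)\eta .
\end{equation}

\subsection{Doob transforms}

Let $h$ be harmonic and $h(z)>0$. The Doob transform $\Q_z^h$ is the law of a diffusion with lifetime $\zeta$, characterized by
\[
\Q^h_z[F;\ S<\zeta]=\frac1{h(z)}\,\E_z[F\,h(z_S);\ S<\infty]
\]
for stopping times $S$ and $\mathcal F_S$-measurable $F\geq0$. This diffusion exits every compact set before $\zeta$. If $h=\int h_i\,m(di)$, then $h(z)\Q^h_z=\int h_i(z)\Q_z^{h_i}\,m(di)$. We use three classical facts.

\medskip\noindent
\textbf{Zero-one law.} If $A$ is a shift-invariant event, then $z\mapsto h(z)\Q^h_z(A)$ is harmonic. It follows that when $h$ is minimal, every invariant random variable is almost surely equal to a constant, and this constant does not depend on the starting point.

\medskip\noindent
\textbf{Choquet's theorem} \cite{Phe01}. Given $h\neq0$, choose a continuous $\varpi>0$ with $\int h\varpi=1$. By hypoellipticity, the harmonic functions $f$ with $\int f\varpi\leq1$ form a compact metrizable convex set. It is a simplex, because the minimum of two harmonic functions has a greatest harmonic minorant. So $h$ is the barycenter of a unique probability measure on the minimal functions normalized by $\int f\varpi=1$.

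\medskip\noindent
\textbf{Periods.} We call $\gamma\in\Gt$ a \emph{period} of $h$ if $h\circ\gamma$ is a multiple of $h$. When $h$ is minimal, it suffices that $h\circ\gamma\leq Ch$. A period maps $\Q^h_z$ to $\Q^h_{\gamma z}$. Therefore the periods of a minimal function fix the almost sure value of every invariant random variable on which they act.

\subsection{Green functions and periods}

Let $\Pi$ be one of the subspaces $\{0\}$, $\R\ell$, $\ell^\perp$. The diffusion projects to $\T/\Pi$. The coordinate $\tau$ increases at the rate $1/y$, so the time spent in a compact subset of $\T/\Pi$ is bounded by a constant. Let $\Gr_\Pi(z,z')$ be the Green function of the projected diffusion, viewed as a function on $\T\times\T$. By hypoellipticity it is smooth outside $z'\in z+\Pi$, where it is annihilated by $\Op$ in $z$ and by $\Op^*$ in $z'$. It is invariant under the diagonal action of the translations and of the groups $N_b$. The function $\Gr:=\Gr_{\{0\}}$ is invariant under all of $\Gt$.

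\begin{lem}\label{harnack}
There are constants $C,\delta_0>0$, a relatively compact neighborhood $\mathcal O$ of $(0,e_0)$ in $\T$, and an open neighborhood $\mathcal V$ of $(-\delta_0e_0,e_0)$, such that every solution $f\geq0$ of $\Op^*f=0$ in $\mathcal O$ satisfies
\[
f\leq C f(0,e_0)\qquad\text{on}\qquad \mathcal W:=\mathcal V\cup\{(-\delta e_0,e_0),\ 0<\delta\leq\delta_0\}.
\]
\end{lem}
\begin{proof}
In the variables $t=\xi^0$, $x=(\xi^1,\dots,\xi^d)$ and $v=(u^1,\dots,u^d)/u^0$, the equation reads
\[
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(A\nabla_vf)+B\cdot\nabla_vf,
\]
where $A$ is uniformly elliptic and $A,B$ are bounded on $|v|\leq1/2$. For such equations, the Harnack inequality of \cite{GIMV} provides $C>1$ and $R,D\in(0,1)$, depending only on $d$ and on these bounds, with the following property. A non-negative solution in $\{|x|<1,\ |v|<1,\ -1<t\leq0\}$ is at most $Cf(0)$ on $\{|x|<R^3,\ |v|<R,\ -D-R^2<t\leq-D\}$. For $0<r\leq1/2$, the functions $f(r^3x,rv,r^2t)$ solve equations with the same bounds. We apply the inequality to them and take $\delta_0=(D+R^2/2)/4$.
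\end{proof}

The next lemma is a version of Martin's approximation in which we can choose where the poles lie.

\begin{lem}\label{martin}
Let $h$ be minimal and invariant under the translations of $\Pi$. Let $U_n$ be open subsets of $\T/\Pi$ such that each compact set meets only finitely many of them. Suppose that each $U_n$ is hit $\Q^h_z$-almost surely, for every $z$ with $h(z)>0$. Then, along a subsequence, there are $z_n\in U_n$ and $c_n>0$ such that
\[
c_n\Gr_\Pi(\cdot,z_n)\longrightarrow h\qquad\text{locally uniformly.}
\]
\end{lem}
\begin{proof}
We work on $\T/\Pi$ and choose a continuous $\varpi>0$ with $\int h\varpi=1$. Let $(C_j)$ be an exhaustion by compact sets. Set $V=j\mathbf 1_{U_n\cap C_j}$ and $m(z)=\Q^h_z[\exp(-\int_0^\zeta V(z_s)ds)]$. The Markov property and the identity $1-e^{-\int_0^\zeta V}=\int_0^\zeta V(z_s)e^{-\int_s^\zeta V}ds$ give
\[
h(1-m)=\int\Gr_\Pi(\cdot,z')\,(Vhm)(z')\,dz' .
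\]
The left side increases to $h$ as $j\to\infty$. Put $k_{z'}=\Gr_\Pi(\cdot,z')/\int\Gr_\Pi(z,z')\varpi(z)dz$. Choosing $j=j(n)$ large enough, we obtain measures $\nu_n$ on $U_n$, of mass at most one, such that $\int k_{z'}\,\nu_n(dz')\to h$ in $L^1(\varpi)$.

The Radon measures $k\geq0$ with $\int\varpi\,dk\leq1$ form a compact metrizable set for the vague topology. The images of the $\nu_n$ in this set converge along a subsequence to some $\nu$, and $h=\int k\,\nu(dk)$. Each $k$ in the support of $\nu$ is the vague limit of a sequence $k_{z_n}$ with $z_n\in U_n$. The poles leave every compact set, so $k$ is harmonic and, by hypoellipticity, the convergence is locally uniform. Since $h$ is minimal, $\nu$-almost every $k$ is a multiple of $h$, and these multiples are not all zero.
\end{proof}

\begin{lem}\label{period}
Let $h=\lim c_n\Gr_\Pi(\cdot,z_n)$ be as in Lemma \ref{martin}, with $z_n=(\xi_n,u_n)$. If $\Pi\neq\{0\}$, assume that $u_n$ leaves every compact set. Choose $g_n\in\Gt$ with $g_n(0,e_0)=z_n$. Let $\gamma_n\to\gamma$ be isometries which preserve $\Gr_\Pi$ and satisfy
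\[
\gamma_n^{-1}z_n\in g_n\mathcal W+\Pi\qquad\text{for large }n .
\]
Then $h\circ\gamma\leq Ch$, so $\gamma$ is a period of $h$. In particular, if $0<\delta_n\leq\delta_0$ and $\delta_nu_n$ converges to $a$ modulo $\Pi$, then $h(\cdot+a)\leq Ch$.
\end{lem}
\begin{proof}
Fix $z$. For large $n$ the set $z+\Pi$ does not meet $g_n\mathcal O$. So Lemma \ref{harnack} applies to $z'\mapsto\Gr_\Pi(z,g_nz')$ and gives
\[
\Gr_\Pi(\gamma_nz,z_n)=\Gr_\Pi(z,\gamma_n^{-1}z_n)\leq C\,\Gr_\Pi(z,z_n).
\]
We multiply by $c_n$ and let $n\to\infty$. For the last assertion, note that $z_n-\delta_nu_n=g_n(-\delta_ne_0,e_0)$.
\end{proof}

\subsection{Comparison with a Bessel bridge}

\begin{lem}\label{fkg}
Let $\tau_0<\lambda\leq\infty$ and let $(\rho_\tau)_{\tau_0\leq\tau<\lambda}$ be a positive continuous process started at $\rho_0$. Suppose that for each $T<\lambda$ its law on $[\tau_0,T]$ has a density $F_T$ with respect to the Bessel law of dimension $2d$. Suppose also that, for each fixed value of $\rho_T$, the density $F_T$ is a bounded, continuous, non-decreasing function of the path. Then $\rho$ is stochastically larger than $|\beta|$, where $\beta$ starts from a point of norm $\rho_0$ in $\R^{2d}$ and is a Brownian bridge to $0$ at time $\lambda$ if $\lambda<\infty$, or a Brownian motion if $\lambda=\infty$.
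\end{lem}
\begin{proof}
The transition densities of a one-dimensional diffusion are totally positive of order two \cite{KM59}. By the FKG and Holley inequalities for such densities \cite{KR80}, the finite-dimensional marginals of a Bessel bridge are positively associated and increase stochastically with the endpoint. Polygonal approximation extends both properties to bounded continuous monotone functions of the path. Given $\rho_T$, our process is therefore larger than the bridge to $\rho_T$, hence larger than the bridge to $0$ at time $T$. We let $T\uparrow\lambda$.
\end{proof}

\section{Asymptotic behavior of the minimal Doob transforms}\label{asympt}

In this section $h$ is a minimal harmonic function and $\Q_z=\Q^h_z$. We first show that $h$ has a light-like period (Prop.~\ref{null}). If $h$ is constant in this direction, it is a Poisson kernel (Prop.~\ref{zero}). Otherwise $h$ has further symmetries (Prop.~\ref{contract}), which single out a light ray and lead to an upper bound (Prop.~\ref{positive}).

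\subsection{The light-like period}

Let $\Lambda$ be the set of limit points of $u_s$, as $s\uparrow\zeta$, in the compactification of $\Hyp^d$. It is deterministic by the zero-one law.

\begin{prop}\label{null}
The set $\Lambda$ contains a light-like direction. After a rotation we may assume that it is the direction of $\ell$. Then there is $c\geq0$ such that
\[
h(z+t\ell)=e^{-ct}h(z),\qquad z\in\T,\ t\in\R .
\]
\end{prop}
\begin{proof}
Suppose that $\Lambda\subset\Hyp^d$. Then $u_s$ is bounded, so $\zeta=\infty$ and $\xi^0_s\to\infty$. We apply Lemma \ref{martin} with $\Pi=\{0\}$ and $U_n=\{\xi^0>n,\ u\in B\}$, where $B$ is an open ball containing $\Lambda$. Along a subsequence, the linear parts of the $g_n$ converge to some $g$. By Lemma \ref{period}, every translation $a$ with $(-g^{-1}a,e_0)\in\mathcal V$ is a period. These vectors form a non-empty open set, so all translations are periods. Hence
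\[
h=e^{-q(k,\xi)}\varphi(u),\qquad \tfrac12\Delta\varphi=q(k,u)\varphi,\qquad\varphi>0,
\]
for some $k\in\R^{1,d}$. If $q(k,\cdot)$ took a negative value on $\Hyp^d$, it would tend to $-\infty$ uniformly on a sequence of unit balls. All unit balls have the same first Dirichlet eigenvalue, so no positive solution would exist. Thus $q(k,u)\geq0$ on $\Hyp^d$. For any ball $B'$ we get
\[
\Q_z(u_r\in B'\text{ for }r\leq s)\leq C_{B',z}\,\Prob_z(u_r\in B'\text{ for }r\leq s)\underset{s\to\infty}{\longrightarrow}0 .
\]
This contradicts the boundedness of $u_s$.

So we may assume that $\ell\in\Lambda$. Lemma \ref{martin} with $U_n=\{y+|w|>n\}$ gives
\begin{equation}\label{seq}
h=\lim c_n\Gr(\cdot,z_n),\qquad u_n/Z(u_n)\to\ell,\qquad Z(u_n)\to\infty .
\end{equation}
For $t>0$ we apply Lemma \ref{period} with $\delta_n=t/Z(u_n)$, and obtain $h(\cdot+t\ell)\leq Ch$ with $C$ independent of $t$. So $h(\cdot+t\ell)=\chi(t)h$, where $\chi$ is a positive continuous character which is bounded on $t>0$.
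\end{proof}

From now on $\ell\in\Lambda$. The increasing limit $\lambda:=\lim_{s\uparrow\zeta}\tau_s\in(-\infty,\infty]$ is deterministic, so $h=0$ on $\{\tau\geq\lambda\}$. For $T<\lambda$ close to $\lambda$, the function $h$ is not identically zero on $\{\tau=T\}$. If $\tau(z)<T$, then $h(z)\geq\E_z[h(z_T)]$, and by \eqref{sde} the law of $(y_T,w_T,X_T)$ has full support. It follows that
\begin{equation}\label{mean}
\{h>0\}=\{\tau<\lambda\},\qquad h(z)=\E_z[h(z_T)]\quad\text{for }\tau(z)<T<\lambda .
\end{equation}
The second equality says that the Doob transform reaches $\{\tau=T\}$ almost surely.

\subsection{The case $c=0$}

\begin{prop}\label{zero}
If $c=0$, then $\lambda<\infty$ and $h$ is proportional to $P_{e_1,\lambda}$.
\end{prop}
\begin{proof}
Here $h$ does not depend on $Z$, and we write it as $h(\tau,y,V)$ with $V=(w,X)$. For a path started at time $\tau_0$ we set
\[
\Sigma_T(b):=\int_{\tau_0}^Tb^2y^3\,d\tau,\qquad \B_0:=\Big\{b\in\B,\ \sup_{T<\lambda}\Sigma_T(b)<\infty\Big\}.
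\]
The subspace $\B_0$ is deterministic by the zero-one law. We will show that $h$ depends on $V$ only through the $Y^b$ with $b\in\B_0$, and then that $\B_0=\{0\}$.

\medskip\noindent
\textbf{Step 1: a growth bound.} We claim that for $T<\lambda$ and any open interval $I\subset(0,\infty)$ there is $C$ such that
\begin{equation}\label{growth}
\int\Big(\inf_{y\in I}h(T,y,V)\Big)\,e^{-C(1+|V|)^{2/3}}\,dV<\infty .
\end{equation}
Start the diffusion at time $T-3$. For small $\eps$, consider the event that $\rho\geq\eps$ on $[T-3,T]$, that $\rho\leq2\eps$ on $[T-2,T-1]$, and that $y_T\in I$. It occurs when a Brownian motion in $\R^{2d}$ stays within $\eps/2$ of a suitable radial path whose energy is bounded uniformly in $\eps$. So its probability is at least $e^{-C/\eps^2}$. On this event, the law of $V_T$ given $y$ is Gaussian, with a fixed mean and a covariance between $C^{-1}\eps^{-6}\mathrm{Id}$ and $C\eps^{-6}\mathrm{Id}$. Its density at $V$ is then at least $C^{-1}\eps^{6(d-1)}$ when $|V|\leq\eps^{-3}$. For each $V$ we take $\eps=\eps_0(1+|V|)^{-1/3}$. The claim now follows from $\E[h(z_T)]<\infty$.

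\medskip\noindent
\textbf{Step 2: invariance.} Let $a\in\B$ be such that $ba'-b'a=0$ for all $b\in\B_0$. We claim that $h$ is invariant under $N_a$.

At fixed $\tau$, the family $\bY=(Y^b)_{b\in\B}$ is a linear coordinate system for $V$. Under $\Prob_z$ and given $y$, the increment $\bY_T-\bY_{\tau_0}$ has the centered Gaussian density $\Gamma_T$ with covariance $\Sigma_T\otimes\mathrm{Id}$. By \eqref{Yb}, the map $\gamma_{a,\eta}$ shifts $\bY$ by a vector $\nu$ whose Cameron--Martin norm is
\[
\|\nu\|_T=|\eta|\,\max\{\,|ba'-b'a|,\ \Sigma_T(b)\leq1\,\}.
\]
The ellipsoids $\{\Sigma_T\leq1\}$ are compact, they decrease with $T$, and their intersection lies in $\B_0$. So $\|\nu\|_T\to0$ almost surely under $\Q_z$ as $T\uparrow\lambda$. Now $\Gamma_T(\cdot+\nu)\Gamma_T(\cdot-\nu)=e^{-\|\nu\|_T^2}\,\Gamma_T^2$, and \eqref{mean} with the Cauchy--Schwarz inequality gives
\[
\sqrt{h(\gamma_{a,\eta}z)\,h(\gamma_{a,-\eta}z)}\ \geq\ h(z)\,\Q_z\big[e^{-\|\nu\|_T^2/2}\big]\underset{T\uparrow\lambda}{\longrightarrow}h(z).
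\]
Hence $t\mapsto\log h(\gamma_{a,t\eta}z)$ is convex for every $z$ with $\tau(z)<\lambda$. Suppose that its derivative at $0$ is non-zero for some $z$ and $\eta$, say positive. Then $h(\gamma_{a,t\eta}z')\geq\eps e^{\eps t}$ for some $\eps>0$, all $t\geq0$ and all $z'$ near $z$. Since $\gamma_{a,t\eta}$ translates $V$ by $t(a'\eta,a\eta)$, this contradicts \eqref{growth}. The claim is proved.

Consequently $h$ is a function of $\tau$, $y$ and $(Y^b)_{b\in\B_0}$. From now on $\bY$ denotes this smaller family.

\medskip\noindent
\textbf{Step 3: $\bY$ converges.} Let $z$ and $z'$ have the same $\tau_0$ and $y$, and let their values of $\bY$ differ by $\nu$. Let $\mathcal G_T$ be generated by the whole path of $y$ and by $(\bY_\tau)_{T\leq\tau<\lambda}$. By Step 2, $(y,\bY)$ is a Markov process under $\Q_z$. So the density of $\Q_{z'}$ with respect to $\Q_z$ on $\mathcal G_T$ is
\[
\frac{h(z)}{h(z')}\exp\Big(\langle\nu,\bY_T-\bY_{\tau_0}\rangle_T-\tfrac12\|\nu\|_T^2\Big),
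\]
where the scalar product is given by the inverse of $\Sigma_T|_{\B_0}$. The $\sigma$-fields $\mathcal G_T$ decrease. This density is thus a reversed martingale, and it has a finite limit almost surely. On $\B_0$, the form $\Sigma_T$ has a finite positive definite limit. Using $\nu$ and $-\nu$, with $\nu$ running through a basis, we see that $\bY_T$ converges. The limit is deterministic. So no period of $h$ can add a non-zero vector to $Y^b$ for any $b\in\B_0$.

\medskip\noindent
\textbf{Step 4: $\B_0=\{0\}$.} Suppose not. By the zero-one law, $y$ is almost surely bounded or almost surely unbounded.

If $y$ is bounded, then $1\in\B_0$. This is clear when $\lambda<\infty$. When $\lambda=\infty$, it holds because a non-zero affine function stays away from $0$ for large $\tau$. Then $w=Y^1$ converges, which contradicts $\ell\in\Lambda$.

So $y$ is unbounded, and Lemma \ref{martin} applies with $U_n=\{y>n\}$. We take for $g_n$ the composition of a boost along $e_1$, an element of $N_\tau$ and a translation. Its linear part fixes transverse vectors modulo $\ell$.

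\emph{First case: $\B_0$ contains a non-constant $b$.} We take $\Pi=\R\ell$. Modulo $\ell$, the velocity $u_n$ has coordinates $(\tau,X)=(1/y_n,\ w_n/y_n)$, with $y_n\to\infty$. If $w_n/y_n\to v$ along a subsequence, then Lemma \ref{period} shows that the transverse translation by $\delta_0v-\beta$ is a period for every small transverse $\beta$. Indeed $z_n-\delta_0u_n+\beta\in g_n\mathcal V+\Pi$. If instead $|w_n|/y_n\to\infty$, we take $\delta_n=y_n/|w_n|$. Along a subsequence, $\delta_nu_n$ converges modulo $\ell$ to a transverse unit vector, which is again a period. In both situations some transverse translation $v'\neq0$ is a period. It adds $-b'v'$ to $Y^b$, contrary to Step 3.

\emph{Second case: $\B_0$ consists of the constants.} By Step 2, $h$ is invariant under $N_1$, and we take $\Pi=\ell^\perp$. Let $\gamma_n$ be $\gamma_{\tau,\eta}$ followed by the translation of $\tau$ by $\delta_0/y_n$. Modulo $\Pi$, the point $\gamma_n^{-1}z_n$ is $(\xi_n-\delta_0u_n,u_n')$, where $u'_n$ has coordinates $(w_n-\eta,y_n)$. The hyperbolic distance from $u_n'$ to $u_n$ tends to $0$, so Lemma \ref{period} applies, and $\gamma_{\tau,\eta}$ is a period. It adds $\eta$ to $Y^1$, contrary to Step 3.

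\medskip\noindent
\textbf{Step 5: conclusion.} Now $h=\psi(\tau,\rho)$. If $\lambda=\infty$, Lemma \ref{fkg} shows that $y$ is stochastically smaller under $\Q_z$ than under $\Prob_z$. Then $\int^\infty y^3d\tau<\infty$, which contradicts Step 4. So $\lambda<\infty$.

By \eqref{mean}, the function $(t,v)\mapsto\psi(\lambda-t,|v|)$ extends to a non-negative solution of the heat equation on $(0,\infty)\times\R^{2d}$. By Widder's theorem \cite{Wid44,Doob84}, it is the Gaussian convolution of its initial trace. Since $h$ is continuous and vanishes on $\{\tau=\lambda\}$, this trace is carried by $v=0$. Hence $h$ is a multiple of $(\lambda-\tau)^{-d}e^{-\rho^2/2(\lambda-\tau)}$, which is $P_{e_1,\lambda}$.
\end{proof}

\subsection{The case $c>0$}

The function $\Gr(\cdot,z_n)$ is invariant under the stabilizer of $z_n$, which is a conjugate of $O(d)$. We now pass to the limit in these groups. Let $J$ be the isometry $(X,w)\mapsto(-X,-w)$.

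\begin{prop}\label{contract}
Suppose that $c>0$. Then one of the following holds.
\begin{enumerate}[i)]
\item After a translation of $X$, the function $h$ is invariant under $O(d-1)$ and under $N_b$ for some non-constant $b\in\B$.
\item After a null rotation in $N_\tau$, the function $h$ is invariant under $J$ and under $N_1$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the sequence \eqref{seq}. Moving $z_n$ by rotations which tend to the identity does not change the limit. So we may assume that $w_n=0$ and $y_n\to\infty$. Let $(\tau_n,X_n,0)$ be the point of the line $D_n=\xi_n+\R u_n$ at which $Z=0$. An isometry which fixes $D_n$ pointwise fixes $z_n$. Hence $h$ is invariant under any limit of such isometries.

For $\eta\in\R^{d-1}$, the Killing field
\[
\big(\tau-\tau_n-y_n^{-2}Z\big)\,\eta\cdot\partial_X+2\,\eta\cdot(X-X_n)\,\big(\partial_Z-y_n^{-2}\partial_\tau\big)
\]
vanishes on $D_n$. We divide it by $M_n=\max(1,|\tau_n|,|X_n|)$ and extract a subsequence along which $(\tau-\tau_n)/M_n\to b\in\B$ and $X_n/M_n\to v$. The pair $(b,v)$ is not zero. In the limit, $h$ is invariant under the flows of
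\begin{equation}\label{killing}
b\,\eta\cdot\partial_X+2\,\eta\cdot(b'X-v)\,\partial_Z,\qquad\eta\in\R^{d-1}.
\end{equation}
If $b=0$, then $h$ is invariant under $\partial_Z$, which is impossible since $c>0$.

If $b'\neq0$, then $X_n\to v/b'$. The isometries $X\mapsto X_n+A(X-X_n)$, with $A\in O(d-1)$, fix $D_n$ pointwise and converge. We translate $X$ so that $v=0$ and obtain i).

If $b$ is a non-zero constant, then $|\tau_n|\to\infty$ and $X_n/\tau_n\to-v/b$. The vector plane spanned by $u_n$ and $(\tau_n,X_n,0)$ contains $D_n$. It converges to the plane spanned by $\ell$ and $(1,-v/b,0)$, which is Lorentzian. So the $q$-orthogonal symmetries with respect to these planes converge, and $h$ is invariant under their limit. The null rotation $\gamma_{\tau,v/b}$ sends the limit plane to $\mathrm{Vect}(e_0,e_1)$ and the fields \eqref{killing} to $b\,\eta\cdot\partial_X$. This gives ii).
\end{proof}

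These changes of coordinates preserve $c$ and the property $\ell\in\Lambda$. In both cases $h$ is now invariant under $J$ and under some $N_b$ with $b\neq0$. The next proof shows that case ii) does not occur.

\begin{prop}\label{positive}
Suppose that $c>0$. Then $\lambda<\infty$ and, after a translation of $X$, the function $h$ is invariant under the isometries which fix the ray $\{\tau=\lambda,\ X=0\}$ pointwise. Moreover
\begin{equation}\label{bound}
h\leq C(y)\exp\left(-c\Big(Z+\frac{|X|^2}{\lambda-\tau}\Big)\right)\qquad\text{on }\{\tau<\lambda\},
\end{equation}
where $C(\cdot)$ is locally bounded on $(0,\infty)$.
\end{prop}
\begin{proof}
Write $Y=Y^b$, and choose $\tau_0<\lambda$ such that $b$ has no zero in $[\tau_0,\lambda)$. For $\tau$ in this interval, the invariance under $N_b$ gives
\[
h=e^{-c(Z-b'|X|^2/b)}\,\Psi(\tau,y,Y),
\]
where $\Psi(\tau,y,Y)>0$ is the value of $h$ at $X=0$, $Z=0$, $w=Y/b$. Along a path, the derivative of $Z-b'|X|^2/b$ with respect to $\tau$ is $y^2+|Y|^2/b^2$. So $(y,Y)$ is a Markov process under $\Q_z$, and for a path started at time $S\geq\tau_0$ its density on $[S,T]$ with respect to $\Prob_z$ is
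\begin{equation}\label{density}
\exp\Big(-c\int_S^T\big(y^2+|Y|^2/b^2\big)\,d\tau\Big)\,\frac{\Psi(T,y_T,Y_T)}{\Psi(S,y_S,Y_S)} .
\end{equation}

\noindent
\textbf{Step 1: $\Psi$ is a mixture of centered Gaussian functions of $Y$.} Fix $S\in[\tau_0,\lambda)$ and $y_S$. For $v\in\R^{d-1}$, let $\Q^v$ be the Doob transform started from $X=0$ and $Y_S=v$. Given $y$, the transition kernel of $Y$ from time $S$ to time $T$, weighted by $\exp(-c\int|Y|^2/b^2)$, is Gaussian:
\[
C_T\exp\big(-A_T|v|^2+B_T\,v\cdot v'-D_T|v'|^2\big)\,dv' .
\]
The exponent is minus the minimum of $\int_S^T\big(|\dot Y|^2/(2b^2y^3)+c|Y|^2/b^2\big)d\tau$ over the paths from $v$ to $v'$. A path ending at $0$ can be extended by $0$, so $A_T$ decreases to a limit $A_\lambda\geq0$. Also $B_T=1/f(T)>0$, where $f$ solves $(f'/b^2y^3)'=2cf/b^2$ with $f(S)=0$ and $f'(S)=b(S)^2y_S^3$.

Let $\mathcal G_T$ be generated by the whole path of $y$ and by $(Y_\tau)_{T\leq\tau<\lambda}$. By \eqref{density}, the density of $\Q^v$ with respect to $\Q^0$ on $\mathcal G_T$ is
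\[
\frac{\Psi(S,y_S,0)}{\Psi(S,y_S,v)}\,\exp\big(-A_T|v|^2+B_T\,v\cdot Y_T\big).
\]
It is a reversed martingale, so it converges almost surely and in $L^1(\Q^0)$. Using $\pm v$, we see that $B_TY_T$ has a finite limit. If this limit were non-zero with positive probability, then $Y_T/|Y_T|$ would converge to a deterministic unit vector, by the zero-one law. The period $J$ forbids this. So the limit is $0$, and taking expectations gives
\begin{equation}\label{mixture}
\Psi(S,y_S,v)=\Psi(S,y_S,0)\ \Q^0\big[e^{-A_\lambda|v|^2}\big].
\end{equation}

\noindent
\textbf{Step 2: comparison with the free process.} We start at time $\tau_0$ from $X=w=0$, and write $\Q$ and $\Prob$ for the two laws. Fix $T<\lambda$. Inserting \eqref{mixture}, written at time $T$, into \eqref{density} has two consequences.

\begin{enumerate}[(a)]
\item Given $y$ on $[\tau_0,T]$, the law of $Y$ under $\Q$ is a mixture of centered Gaussian laws. Each is obtained from the law under $\Prob$ by a weight $\exp(-c\int|Y|^2/b^2-A|Y_T|^2)$ with $A\geq0$, and so has a smaller covariance. Since $(X/b)'=Y/b^2$, both $X$ and $w$ are linear functions of the path of $Y$. Anderson's inequality \cite{And55} gives
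\begin{equation}\label{anderson}
\Q\Big(\sup_{[\tau_0,T]}|w|\leq R\ \Big|\ y|_{[\tau_0,T]}\Big)\geq\Prob\Big(\sup_{[\tau_0,T]}|w|\leq R\ \Big|\ y|_{[\tau_0,T]}\Big).
\end{equation}
The weight also bounds the variance of each coordinate of $\int gY/b\,d\tau$ by $\frac1{2c}\int g^2d\tau$. With $g=\mathbf 1_{[S,T]}/b$ we get
\begin{equation}\label{variance}
\Q\left[\Big|\frac{X_T}{b(T)}-\frac{X_S}{b(S)}\Big|^2\right]\leq\frac{d-1}{2c}\int_S^T\frac{d\tau}{b^2} .
\end{equation}
\item For fixed $y_T$, the density of the path of $y$ is a mixture of the functions
\[
e^{-c\int y^2}\ \E\big[e^{-c\int|Y|^2/b^2-A|Y_T|^2}\ \big|\ y\big],\qquad A\geq0 .
\]
Increasing $y$ amounts to adding an independent centered Gaussian process to $Y$. By Anderson's inequality these functions are non-increasing in $y$. They are continuous and bounded by one. So Lemma \ref{fkg} applies to $\rho=2/\sqrt y$.
\end{enumerate}

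\noindent
\textbf{Step 3: $\lambda$ is finite and $b(\lambda)=0$.} Suppose that $\lambda=\infty$. By (b), $y$ is stochastically smaller under $\Q$ than under $\Prob$. The function $\mathbf 1_{\sup y\leq R}\,\Prob(\sup|w|\leq R\mid y)$, with the suprema taken over $[\tau_0,T]$, is non-increasing in $y$. Using \eqref{anderson} and letting $T\to\infty$, we obtain
\[
\Q(\sup y\leq R,\ \sup|w|\leq R)\geq\Prob(\sup y\leq R,\ \sup|w|\leq R).
\]
The right side is positive for large $R$, which contradicts $\ell\in\Lambda$. So $\lambda<\infty$.

Now \eqref{anderson} and Doob's inequality give, uniformly in $T<\lambda$,
\[
\Q\Big(\sup_{[\tau_0,T]}y\leq M,\ \sup_{[\tau_0,T]}|w|>R\Big)\leq\frac{CM^3(\lambda-\tau_0)}{R^2} .
\]
So $w$ is bounded whenever $y$ is. Since $\ell\in\Lambda$, the process $y$ is almost surely unbounded.

Suppose that $b(\lambda)\neq0$. By \eqref{variance}, $X_T$ converges in $L^2$ as $T\uparrow\lambda$, hence almost surely along a fixed sequence of times. The limit is an invariant random variable, so it is deterministic. But the period $\gamma_{b,\eta}$ adds $b(\lambda)\eta$ to it, a contradiction.

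Thus we are in case i) of Proposition \ref{contract}, and we may take $b=\lambda-\tau$. This proves the invariance assertion. It also shows that Steps 1 and 2 hold for every $\tau_0<\lambda$.

\medskip\noindent
\textbf{Step 4: the bound.} By \eqref{mixture}, it suffices to bound $\Psi(\tau,y,0)$. On $[\lambda-2,\lambda]$ this function is bounded locally uniformly in $y$, because $h$ is continuous. Let $\tau_0\leq\lambda-2$ and let $y_0$ be arbitrary. The Brownian bridge of Lemma \ref{fkg} has covariance at least $\frac12\mathrm{Id}$ at time $\lambda-1$. So there is $M$, depending only on $d$, such that $\Q(y_{\lambda-1}\leq M)\geq1/2$. Let $S$ be the first time after $\lambda-1$ at which $y=M$. Since $y$ is unbounded, \eqref{density} and \eqref{mixture} give
\[
\frac12\leq\Q(S<\lambda)\leq\frac{\sup_{\lambda-1\leq\tau<\lambda}\Psi(\tau,M,0)}{\Psi(\tau_0,y_0,0)} .
\]
The numerator is finite and does not depend on $(\tau_0,y_0)$. This proves \eqref{bound}.
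\end{proof}

\section{Minimal harmonic functions and light rays}\label{final}

It remains to show that each point of $\mathcal N$ carries exactly one minimal function. Thanks to \eqref{bound}, such a function can be averaged over the Euclidean motions of $\R^d$. The average is a multiple of $H_\kappa$, whose Doob transform we study first.

\subsection{An exploding Doob transform}

\begin{prop}\label{explode}
The Doob transform by $H_\kappa$ has a finite lifetime $\zeta$. There are random variables $\theta_\infty\in\Sph^{d-1}$ and $a_\infty\in\R^d$ such that almost surely, as $s\uparrow\zeta$,
\[
(\zeta-s)^2u_s\longrightarrow\frac2\kappa(e_0+\theta_\infty),\qquad \xi_s-\xi_s^0(e_0+\theta_\infty)\longrightarrow a_\infty .
\]
\end{prop}
\begin{proof}
Write $u=\cosh(r)e_0+\sinh(r)\theta$. The logarithmic derivative $\psi$ of $\varphi_\kappa$ in $r$ is non-negative and solves $\psi'+\psi^2+(d-1)\coth(r)\psi=2\kappa\cosh r$. So $g=e^{-r/2}\psi$ satisfies
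\[
g'=e^{r/2}\big(\kappa+o(1)-g^2\big)-O(1)\,g,
\]
and $g\to\sqrt\kappa$ as $r\to\infty$. Under the Doob transform,
\[
dr_s=dB_s+\Big(\frac{d-1}2\coth r_s+\psi(r_s)\Big)ds ,
\]
and $\theta_s$ is an independent spherical Brownian motion run with the clock $\int\sinh^{-2}(r_s)\,ds$. The drift is at least $(d-1)/2$, so $r_s\to\infty$ as $s\uparrow\zeta$.

Set $m_s=2e^{-r_s/2}$ and $\mathcal E_s=\exp(-B_s/2-s/8)$. It\^o's formula gives
\[
d(m_s/\mathcal E_s)=-\big(\sqrt\kappa+o(1)\big)\,\mathcal E_s^{-1}\,ds\qquad\text{as }s\uparrow\zeta .
\]
Since $m_s>0$ and $\mathcal E_s\to0$ at infinity, $\zeta$ must be finite. Then $m_s\to0$ gives $m_s\sim\sqrt\kappa\,(\zeta-s)$, that is, $\cosh r_s\sim2/(\kappa(\zeta-s)^2)$.

The angular clock left after time $s$ is $O((\zeta-s)^5)$. Brownian paths are $2/5$-H\"older, so $\theta_s$ has a limit $\theta_\infty$ and $|\theta_s-\theta_\infty|=O((\zeta-s)^2)$. The derivative of $\xi_s-\xi^0_s(e_0+\theta_\infty)$ is $\sinh(r_s)\theta_s-\cosh(r_s)\theta_\infty$. It is therefore bounded on the finite interval $[0,\zeta)$, and the second limit exists.
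\end{proof}

\subsection{The minimal Martin boundary}

We say that a minimal function is \emph{of type} $(L,p)$ if it has the two invariance properties stated in Theorem \ref{main}. The group $\Gt$ acts transitively on $\mathcal N$. It also permutes transitively the functions $P_{\theta,\lambda}$, up to scalars.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{null}, \ref{zero} and \ref{positive}, a minimal function is either a multiple of some $P_{\theta,\lambda}$ or of some type $(L,p)$. In the second case, a rotation and a translation of $\R^d$ bring it to a function which is positive exactly on $\{\tau<0\}$ and satisfies \eqref{bound} with $\lambda=0$. Its type is then $(\R\ell,\ell/c)$.

\medskip\noindent
\textbf{The type is determined by the function.} In both cases, $\{h>0\}$ is a half-space bounded by a light-like hyperplane. A translation along $p$ is a period, so it preserves this half-space. Hence $p$ has the light-like direction of the hyperplane. The functions $P_{\theta,\lambda}$ are constant in this direction, so they have no type. For the other functions, $p$ is fixed by the rate of decay.

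Suppose that $h$ is invariant under the null rotations about two distinct parallel rays, of direction $\ell$. If these rays have different values of $\tau$, then a commutator of the corresponding Killing fields is a non-zero multiple of $\partial_Z$. If they have the same value of $\tau$, a difference of two such fields is a non-zero multiple of $\partial_Z$. Both are impossible when $c>0$. So $L$ is determined too. The functions $P_{\theta,\lambda}$ have distinct supports, so they are pairwise non-proportional.

\medskip\noindent
\textbf{Uniqueness.} Let $h$ be of type $(\R\ell,\ell/c)$, and set $\kappa=2c$. It is invariant under $O(d-1)$, so we may define
\[
h_{\theta,a}(z):=h\big(k^{-1}(z-a)\big),\qquad a\in\R^d,\quad k\in K,\quad ke_1=\theta .
\]
This function is of type $(a+\R(e_0+\theta),(e_0+\theta)/\kappa)$. On $\{\xi^0=0\}$ we have $Z=-\tau$, and
\[
\int_{-\infty}^0\int_{\R^{d-1}}e^{c\tau-c|X|^2/|\tau|}\,dX\,d\tau<\infty .
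\]
By \eqref{bound}, the integral $H=\iint h_{\theta,a}\,d\theta\,da$ is therefore finite and continuous. So it is harmonic. It is invariant under $K$ and under the translations of $\R^d$. Since $e_0=2\ell-e_1$, it satisfies $H(z+te_0)=e^{-\kappa t}H(z)$. Hence $H=e^{-\kappa\xi^0}\varphi(u)$, where $\varphi$ is a smooth radial solution of $\frac12\Delta\varphi=\kappa u^0\varphi$. Such a solution is a multiple of $\varphi_\kappa$. After normalizing $h$ we obtain
\begin{equation}\label{average}
H_\kappa=\int_{\Sph^{d-1}}\int_{\R^d}h_{\theta,a}\,da\,d\theta .
\end{equation}
A second function $h'$ of the same type gives a second representation of $H_\kappa$ by minimal functions. By the uniqueness in Choquet's theorem, some $h'_{\theta',a'}$ is proportional to some $h_{\theta,a}$. They then have the same type, so $(\theta',a')=(\theta,a)$, and $h'$ is proportional to $h$.

\medskip\noindent
\textbf{Existence.} The function $P_{e_1,\lambda}$ is harmonic, since it is the heat kernel of $\R^{2d}$ in the variables $(\lambda-\tau,\rho)$, up to a constant. From $\int q(u,e_0+\theta)^{1-d}d\theta=1$ we get
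\begin{equation}\label{one}
1=\frac{2^{d-1}}{(d-2)!}\int_{\Sph^{d-1}}\int_\R P_{\theta,\lambda}\,d\lambda\,d\theta .
\end{equation}
Dudley diffusion has an infinite lifetime. So the same is true of the Doob transform by $P_{\theta,\lambda}$, for almost every $(\theta,\lambda)$, and then for all of them by transitivity. By Proposition \ref{explode}, $H_\kappa$ is therefore not a mixture of the $P_{\theta,\lambda}$. Choquet's theorem shows that a minimal function of some type exists. By transitivity, every type occurs.

In the same way, \eqref{average} and Proposition \ref{explode} show that the Doob transform by a function of any type has a finite lifetime. So the constant $1$ is not a mixture of such functions. Hence one of the $P_{\theta,\lambda}$ is minimal, and by transitivity all of them are.

Finally we define $R_{L,p}:=h_{\theta,a}$ for $L=a+\R(e_0+\theta)$ and $p=(e_0+\theta)/\kappa$, with the normalization \eqref{average}. Functions with different values of $\kappa$ are related by a boost and a normalizing factor, so $R_{L,p}$ depends measurably on $(L,p)$. The integral representation and its uniqueness now follow from Choquet's theorem.
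\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}]
By \eqref{average},
\begin{equation}\label{disint}
\Q^{H_\kappa}_z=\int_{\Sph^{d-1}}\int_{\R^d}\frac{h_{\theta,a}(z)}{H_\kappa(z)}\ \Q_z^{h_{\theta,a}}\,da\,d\theta .
\end{equation}
So the conclusion of Proposition \ref{explode} holds for the Doob transform by some $h_{\theta,a}$. It is invariant under $K$ and under the translations of $\R^d$, so it holds for all of them.

For $h=h_{e_1,0}$, the asymptotic ray is deterministic by the zero-one law, and it is preserved by the periods $N_\tau$ and $O(d-1)$. The null rotations fix no light-like direction other than that of $\ell$. Among the rays of direction $\ell$, they preserve only those with $\tau=0$. The group $O(d-1)$ then forces $X=0$. So the asymptotic ray is $\R\ell$. Therefore $(\theta_\infty,a_\infty)=(\theta,a)$ almost surely under $\Q_z^{h_{\theta,a}}$, which is the first assertion. The second follows from Proposition \ref{explode} and \eqref{disint}.
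\end{proof}

\subsection{Geometric description of the boundary}

The two parts of the boundary are homogeneous spaces of $\Gt$. The isotropy group of a point of $\mathscr I^+$ is the stabilizer of a light-like hyperplane. The isotropy group of $(\R\ell,\ell)\in\mathcal N$ is generated by $O(d-1)$, the null rotations $N_\tau$ and the translations along $\ell$. The last two generate the group denoted $\exp(\widetilde U^+)$ in \cite{Tar13}, whose random conjugate $\mathcal V^-_\infty$ gives the stable manifolds of the stochastic flow. Thus
\[
\mathcal N\simeq\Gt\big/\big(O(d-1)\ltimes\exp(\widetilde U^+)\big).
\]
The ray about which $\mathcal V^-_\infty$ is built determines a one-parameter family of minimal functions $R_{L,p}$, and $\mathcal V^-_\infty$ is a group of periods for each of them. The function $R_{L,p}$ is positive exactly on the chronological past of $L$, which is also the set where the Poisson kernel at the future endpoint of $L$ is positive.

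\begin{cor}
Let $h$ be harmonic, with representing measures $(\mu_0,\mu_1)$.
\begin{enumerate}[i)]
\item The Doob transform by $h$, started at $z$, explodes with probability $h(z)^{-1}\int R_{L,p}(z)\,d\mu_1$. Almost every exploding path is asymptotic to a light ray.
\item The function $h$ is bounded if and only if $\mu_1=0$ and $\mu_0$ has a bounded density with respect to $d\theta\,d\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
The first point follows by decomposing $\Q_z^h$ over the minimal functions. For the second, if $h\leq C$, we add the representations of $h$ and $C-h$ and compare the sum with \eqref{one}. The converse follows directly from \eqref{one}.
\end{proof}

The second point is the theorem of Bailleul \cite{Bail08}, which was not used in our proofs.

\begin{rmq}
The map $h\mapsto h(-\xi,u)$ exchanges $\Op$ and $\Op^*$. So Theorem \ref{main} also gives all the non-negative entire solutions of the frictionless relativistic Fokker--Planck equation $\Op^*f=0$ of \cite{AC11}, with no assumption on their growth or their mass. They are the superpositions of sources placed at the points of past null infinity and at the past ends of parametrized light rays.
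\end{rmq}

\end{document}
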